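# A short proof of the classification of reversible diffeomorphisms of the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Farrell and Short classified the smooth diffeomorphisms of $\mathbb R$ that are conjugate to their inverses. We prove their classification using only one-variable calculus. The proof rests on a sign rule and one estimate along a single orbit. It needs no theory of formal power series, and it works in class $C^r$ for every $2\le r\le\infty$.

## 1. Introduction

Fix $2\le r\le\infty$. Let $D$ be the group of $C^r$ diffeomorphisms of $\mathbb R$, and let $D^+$ be the subgroup of increasing ones. Products and powers of maps denote composition.

A map $h$ *reverses* $f$ if $hfh^{-1}=f^{-1}$. We call $f$ *reversible* in a group if some element of that group reverses it, and *strongly reversible* if an involution does.

**Main Theorem.**

**(A)** *An element of $D^+$ is reversible in $D^+$ if and only if it is conjugate in $D^+$ to a map $f$ that fixes each integer and satisfies*
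$$f(x+1)=f^{-1}(x)+1\qquad(x\in\mathbb R).\tag{1}$$

**(B)** *Each reversible element of $D$ is either strongly reversible, or an element of $D^+$ that is reversible in $D^+$.*

### Previous work

For $r=\infty$, these are Theorems 1.1 and 1.2 of O'Farrell and Short [OS1]. Their proof uses four inputs:

1. Sternberg's conjugacy of a fixed-point-free map to a translation [St].
2. Kopell's lemma on fixed points of commuting maps [Ko, Lemma 1(a)].
3. Kopell's lemma on infinite tangency of commuting maps to the identity [Ko, Lemma 1(b)].
4. A lemma on reversers of formal power series. It is deduced from O'Farrell's classification of reversible series [OF] and two results of Lubin on commuting series [Lu].

The hard step is to prove that a certain piecewise defined involution is smooth. It is done with input 3 when the Taylor series of $f$ is trivial, and with input 4 when it is not.

I know of no other proof of the classification. The subject is also treated in [OS2, Chapter 11], which I have not been able to consult, so comparisons below are with [OS1]. A fact closely related to Proposition 3 below, that the Klein bottle group does not embed in the group of increasing $C^2$ diffeomorphisms of $[0,1]$, also appears in [CR].

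### What is new

Inputs 3 and 4 are removed, along with the case distinction between them. They are replaced by one observation. If $h$ is decreasing and reverses an increasing map $f$, then the quotient
$$\frac{f(x)-x}{h^2(x)-x}$$
has opposite signs at $x$ and $h(x)$. It therefore cannot have a nonzero limit at the fixed point of $h$. To exploit this, it is enough to compare the numerator and denominator along one orbit, up to constant factors.

That comparison is Lemma 1. Its proof also yields input 2 in three lines, and input 1 is proved directly. Thus **Sections 2 and 3 are a complete proof of the Main Theorem, with no result quoted from the literature.**

The proof also covers finite $r\ge2$. Section 5 extends the theorem to the analytic class and shows that it fails for $r=1$, which addresses Question 5.2 of [OS1]. Section 4 gives short proofs of the two factorisation theorems of [OS1].

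### What is borrowed

The estimate in Lemma 1 is the classical bounded distortion argument of Denjoy, which also underlies Kopell's lemma (see [Na, §4.1]). Sharper comparisons follow from the vector fields of Szekeres and Takens (see [Ey]); we do not need them. Lemma 2 is standard. From [OS1] I keep the normalisation of an increasing reverser to a translation, the passage from a decreasing map to its square, and the piecewise involution (4), including its use in Case 1.

## 2. Three tools

Write $M(f)=\{x:f(x)\ne x\}$. For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants for $n\ge 0$.

### The sign rule

If $h$ reverses $f$, then so does $h^{-1}$, and $h^2$ commutes with $f$. Suppose that $f$ is increasing, and put $u(x)=f(x)-x$. Then
$$u(h(x))=h(f^{-1}(x))-h(x),$$
and $f^{-1}(x)-x$ has the sign opposite to that of $u(x)$. Hence
$$\operatorname{sgn}u(h(x))=\begin{cases}-\operatorname{sgn}u(x)&\text{if $h$ is increasing,}\\ \phantom{-}\operatorname{sgn}u(x)&\text{if $h$ is decreasing.}\end{cases}\tag{2}$$

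### The estimate

**Lemma 1.** *Let $f,g\in D^+$ commute, and let $I$ be a component of $M(g)$ with a finite endpoint $p$. Suppose that $f(I)=I$ and that $f$ moves some point of $I$. Then:*

*(a) $|f(x_n)-x_n|\asymp|g(x_n)-x_n|$ for some sequence $x_n\in I$ tending to $p$;*

*(b) $f$ moves every point of $I$.*

*Proof.* Let $G$ be whichever of $g,g^{-1}$ moves the points of $I$ towards $p$. Choose $x\in I$ with $f(x)\ne x$. Put $x_n=G^n(x)$ and $d_n=(G^n)'(x)$. The sequence $(x_n)_{n\in\mathbb Z}$ runs monotonically from the other end of $I$ to $p$.

Given $y\in I\setminus\{x\}$, choose $m\ge1$ such that $y$ lies between $x_{-m}$ and $x_m$. Let $L$ be a Lipschitz constant for $\log G'$ between $x_{-m}$ and $p$. For $\xi$ between $x$ and $y$, and $n\ge0$, the chain rule gives
$$\Bigl|\log\frac{(G^n)'(\xi)}{d_n}\Bigr|\le L\sum_{j\ge0}|x_{j-m}-x_{j+m}|\le 2mL\,|x_{-m}-p|.$$
By the mean value theorem,
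$$|G^n(y)-x_n|\asymp d_n\qquad\text{for each }y\in I\setminus\{x\}.\tag{3}$$
Taking $y=f(x)$ and $y=g(x)$ gives $|f(x_n)-x_n|\asymp d_n\asymp|g(x_n)-x_n|$. This proves (a).

If $f$ fixed some $y\in I$, it would fix the points $G^n(y)\to p$, so $f'(p)=1$. The mean value theorem and (3) would then give, for some $\xi_n\to p$,
$$f(x_n)-x_n=(f'(\xi_n)-1)(x_n-G^n(y))=o(d_n).$$
This contradicts $|f(x_n)-x_n|\asymp d_n$, and proves (b). ∎

### Interpolation

Let $a<b$. Let $\alpha$ and $\beta$ be $C^r$ functions with positive derivative, defined near $a$ and $b$ respectively, with $\alpha(a)<\beta(b)$. Then some $C^r$ function on $[a,b]$ with positive derivative equals $\alpha$ near $a$ and $\beta$ near $b$.

To obtain one, start from the value $\alpha(a)$ and integrate $\chi_1\alpha'+\chi_2\beta'+\lambda(1-\chi_1-\chi_2)$. Here $\chi_1,\chi_2$ are smooth cutoffs with disjoint supports, equal to $1$ near $a$ and $b$ respectively. If the supports are small, the constant $\lambda$ that makes the total integral $\beta(b)-\alpha(a)$ is positive.

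**Lemma 2.** *Let $h\in D^+$ satisfy $h(x)>x$ for all $x$, and let $q\in\mathbb R$. Then some $\varphi\in D^+$ satisfies $\varphi(0)=q$ and $\varphi(x+1)=h(\varphi(x))$ for all $x$.*

*Proof.* Define $\varphi$ on $[0,1]$ by interpolating between $q+x$ near $0$ and $h(q+x-1)$ near $1$. Extend it by $\varphi(x+n)=h^n(\varphi(x))$. Near each integer $n$ it equals $h^n(q+x-n)$, so it is $C^r$ with positive derivative. It is onto because $h^n(q)\to\pm\infty$ as $n\to\pm\infty$. ∎

Thus every fixed-point-free element of $D^+$ is conjugate in $D^+$ to $x+1$ or $x-1$. Since $-x$ reverses both translations, every such element is strongly reversible in $D$.

## 3. Proof of the Main Theorem

**Proposition 3.** *Let $f,h\in D^+$ with $f\ne\mathrm{id}$. If $h$ reverses $f$, then $f$ has a fixed point and $h$ has none.*

*Proof.* By (2), every fixed point of $h$ is fixed by $f$. So $f$ preserves each component of $M(h)=M(h^2)$, and one such component $I$ contains a point $x$ moved by $f$. By (2) again, $f$ has a fixed point between $x$ and $h(x)$, and hence in $I$. Lemma 1(b), with $g=h^2$, now shows that $I$ has no finite endpoint. So $I=\mathbb R$. ∎

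### Proof of (A)

Equation (1) says exactly that $x\mapsto x+1$ reverses $f$. This gives the "if" part.

Conversely, let $h\in D^+$ reverse $f\in D^+$. We may assume $f\ne\mathrm{id}$. By Proposition 3, $f$ fixes some point $q$ and $h$ has no fixed point. Replacing $h$ by $h^{-1}$ if necessary, we have $h(x)>x$ for all $x$.

Take $\varphi$ from Lemma 2. Then $\varphi^{-1}f\varphi$ fixes $0$ and is reversed by $x\mapsto x+1$. It therefore satisfies (1), and by (2) it fixes every integer. ∎

### Proof of (B)

Let $h\in D$ reverse $f\in D$.

Suppose first that $f$ is decreasing. Since $hf$ also reverses $f$, we may take $h$ increasing. Then $h$ fixes the unique fixed point of $f$, and $h$ reverses $f^2$. Proposition 3 gives $f^2=\mathrm{id}$. So $f$ is an involution, and it reverses itself.

If $f$ and $h$ are both increasing, there is nothing to prove. So let $f$ be increasing and $h$ decreasing. After conjugating by a translation, we may assume $h(0)=0$. Put $g=h^2$ and
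$$k(x)=\begin{cases}h(x),&x\ge0,\\ h^{-1}(x),&x\le0.\end{cases}\tag{4}$$
Then $k$ is a decreasing homeomorphism with $k^2=\mathrm{id}$. In particular, $k$ belongs to $D$ as soon as it is $C^r$.

**Case 1: $f(0)\ne0$.** Let $I$ be the component of $M(f)$ containing $0$. If $I=\mathbb R$, then $f$ is strongly reversible by Lemma 2.

Otherwise $I$ has a finite endpoint. The map $g$ commutes with $f$ and fixes $0$, so $g(I)=I$. Lemma 1(b), with the roles of $f$ and $g$ exchanged, gives $g=\mathrm{id}$ on $I$. Hence $k=h$ on $I\cup(0,\infty)$ and $k=h^{-1}$ on $I\cup(-\infty,0)$. These two sets are open, are $f$-invariant, and cover $\mathbb R$. So $k$ is $C^r$ and reverses $f$.

**Case 2: $f(0)=0$.** Now $f$ preserves each half-line, so $k$ reverses $f$. Only smoothness at $0$ is in question. Put
$$u(x)=f(x)-x,\qquad v(x)=g(x)-x.$$
If all derivatives of $v$ of order at most $r$ vanish at $0$, then $h=h^{-1}g$ and $h^{-1}$ have the same derivatives of these orders at $0$. Then $k$ is $C^r$, and we are done.

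Otherwise $v(x)=cx^d+o(x^d)$ for some $c\ne0$ and some integer $1\le d\le r$. We claim that $f$ is the identity near $0$.

The point $0$ is an isolated fixed point of $g$. It is therefore an endpoint of two components of $M(g)$, and $f$ preserves both. Suppose that $f$ moves a point in one of them. By Lemma 1(a), $|u(x_n)|\asymp|x_n|^d$ along some sequence $x_n\to0$. In the Taylor expansion of $u$ to order $d$, the upper bound forces all terms of degree less than $d$ to vanish. The lower bound then gives
$$u(x)=bx^d+o(x^d),\qquad b\ne0.$$
So $u(x)/v(x)\to b/c\ne0$ as $x\to0$ from either side. But $u(h(x))$ has the same sign as $u(x)$, by (2), whereas $v(h(x))=h(g(x))-h(x)$ has the sign opposite to that of $v(x)$. This contradiction proves the claim.

Choose $\varepsilon>0$ such that $f=\mathrm{id}$ on $J=[h(\varepsilon),\varepsilon]$. By interpolation, after a change of sign, there is a decreasing $C^r$ diffeomorphism $H:[0,\varepsilon]\to[h(\varepsilon),0]$ equal to $-x$ near $0$ and to $h$ near $\varepsilon$. Redefine $k$ to be $H$ on $[0,\varepsilon]$ and $H^{-1}$ on $[h(\varepsilon),0]$. The result is a $C^r$ involution. It still reverses $f$, because it preserves $J$, on which $f=\mathrm{id}$, and is unchanged outside $J$. ∎

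This completes the proof of the Main Theorem. The remaining sections are supplements.

## 4. The factorisation theorems

For $r=\infty$, the following result is Theorems 1.3 and 1.4 of [OS1]. We keep their reduction to fixed-point-free maps. Their piecewise construction of two reversible factors is replaced by a pair of matrices.

**Theorem 4.** *Every element of $D^+$ is a product of four elements that are reversible in $D^+$. Every element of $D$ is a product of at most four involutions.*

*Proof.* For $f\in D^+$, put $g(x)=\log(e^x+e^{f(x)})$. Then $g\in D^+$ and $g(x)>\max(x,f(x))$. So $f=g\,(g^{-1}f)$ is a product of two fixed-point-free maps.

*Reversible factors.* By Lemma 2, any two fixed-point-free maps are conjugate in $D^+$ up to inversion. It therefore suffices to write one of them as a product of two reversible elements of $D^+$.

The group $\mathrm{SL}_2(\mathbb R)$ acts on the circle $\mathbb R/\pi\mathbb Z$ of lines through the origin. A matrix $A$ of trace greater than $2$ is diagonalisable in $\mathrm{SL}_2(\mathbb R)$. So it fixes a line, and it is reversed by a conjugate of the quarter turn. Its action has exactly one lift $\tilde A\in D^+$ with a fixed point. A lift of a reverser conjugates $\tilde A$ to a lift of $A^{-1}$ with a fixed point, which must be $\tilde A^{-1}$. Thus $\tilde A$ is reversible in $D^+$. Now take
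$$A=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad B=\begin{pmatrix}-1&5\\-1&4\end{pmatrix}.$$
Both traces exceed $2$, while $AB$ has trace $0$ and so fixes no line. Hence $\tilde A\tilde B$ has no fixed point.

*Involutions.* A translation is a product of two reflections. So, by Lemma 2, each fixed-point-free map is a product of two involutions. This deals with increasing $f$.

For decreasing $f$, consider the equation
$$e^{f(x)-y}+e^{f(y)-x}=1.$$
Both partial derivatives of the left side are negative. For fixed $x$, the left side decreases from $\infty$ to $0$. So the equation defines a decreasing $C^r$ map $y=\tau(x)$, which is an involution by symmetry. Also $\tau(x)>f(x)$ for all $x$, so $\tau f$ has no fixed point. Thus $f=\tau(\tau f)$ is a product of three involutions. ∎

## 5. Other regularities

### The real analytic class

The Main Theorem and Theorem 4 also hold for real analytic diffeomorphisms. For this extension alone we quote a theorem of Morrey and Grauert: two compact real analytic manifolds that are smoothly diffeomorphic are analytically diffeomorphic [Hi, Chapter 2, §5].

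In the setting of Lemma 2, apply it to $\mathbb R/\mathbb Z$ and $\mathbb R/\langle h\rangle$. Lifting the resulting diffeomorphism, and precomposing with a suitable isometry of $\mathbb R$, gives an analytic $\varphi$. The proofs of (A) and Theorem 4 then apply unchanged.

In (B), the case of decreasing $f$ is also unchanged. Cases 1 and 2 show that $f$ has no fixed point, or $h^2-\mathrm{id}$ has zero Taylor series at $0$, or $f=\mathrm{id}$ near $0$. For analytic maps, the last two alternatives give $h^2=\mathrm{id}$ and $f=\mathrm{id}$ respectively. In each case $f$ is strongly reversible.

### Failure in class $C^1$

Both parts of the Main Theorem fail for $r=1$. The example is of the kind introduced by Pixton [Pi], written in Yoccoz's arctangent coordinates (see [FF]).

Put $c_n=1+n^2$. Tile a bounded interval $(0,\ell)$, in increasing order, by intervals $J_n$ of length $\pi/c_n$, for $n\in\mathbb Z$. Let $\psi_n$ map $\mathbb R$ onto the interior of $J_n$, with $\psi_n'(t)=1/(t^2+c_n^2)$. Define
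$$h(\psi_n(t))=\psi_{n+1}(t),\qquad f(\psi_n(t))=\psi_n\bigl(t+(-1)^n\bigr).$$
At $\psi_n(t)$ the derivatives are
$$h'=\frac{t^2+c_n^2}{t^2+c_{n+1}^2},\qquad f'=\frac{t^2+c_n^2}{(t+(-1)^n)^2+c_n^2}.$$
Both tend to $1$ as $|t|+|n|\to\infty$. So $f$ and $h$ extend to odd $C^1$ diffeomorphisms of $\mathbb R$ that equal the identity outside $(-\ell,\ell)$. By construction, $h$ reverses $f$.

A map satisfying (1) commutes with $x\mapsto x+2$, so the set of points it moves is empty or unbounded. Since $M(f)$ is nonempty and bounded, (A) fails.

The decreasing map $-f$ is also reversed by $h$, and $(-f)^2=f^2\ne\mathrm{id}$. If it were strongly reversible, it would be a product of two maps with trivial square. One of these would be increasing, and hence the identity, which would give $(-f)^2=\mathrm{id}$. So (B) fails too.
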